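# Positive scalar curvature on foliations and the modular form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a foliation of rank $p$ on a closed manifold carries a metric of positive leafwise scalar curvature as soon as, for some leafwise metric, the scalar curvature plus $\frac p{p-1}$ times the squared modular form has positive average for every probability measure. The constant is sharp, and the borderline case forces Ricci flat or hyperbolic leaves. For amenable foliations, the hypothesis follows from a spectral inequality on the individual leaves. In particular, the vanishing theorems of Connes and Zhang extend to leafwise metrics whose scalar curvature may be negative everywhere.

## 0. Introduction

The theorems of Connes [Co] and Zhang [Z] obstruct positive scalar curvature along the leaves of a foliation (see [C], [CS] for recent quantitative versions). This paper is concerned with the existence of such metrics. We show that the failure of the holonomy to preserve a measure can be converted into positive curvature, and we determine the exact rate.

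Let $M$ be a closed manifold and $F\subseteq TM$ an integrable subbundle of rank $p\ge2$. Let $g^F$ be a metric on $F$, with leafwise scalar curvature $k^F$. The operators $d$, $\nabla$, $\operatorname{div}$ and $\Delta=\operatorname{div}d$ are always taken along the leaves.

A Borel probability measure $m$ on $M$ has *modular form* $\eta\in L^2(m;F^*)$ if
$$\int_M\operatorname{div}\omega\,dm=-\int_M\langle\omega,\eta\rangle\,dm\qquad\text{for all }\omega\in\Gamma(F^*).\tag{0.1}$$
In this case put $I(m)=\int|\eta|^2dm$. Otherwise put $I(m)=\infty$. On a plaque, $\eta$ is the logarithmic derivative of the density of $m$. Thus $I(m)=0$ exactly when $m$ comes from an invariant transverse measure. Set
$$\Lambda(g^F)=\inf_m\Big(\int_Mk^F\,dm+\frac p{p-1}\,I(m)\Big).\tag{0.2}$$
With $1$ in place of $\frac p{p-1}$, this is a foliated form of Perelman's $\lambda$-invariant [P].

Our main result is the following criterion.

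**Theorem 0.1.** *The following are equivalent.*

1. *$F$ carries a metric of positive leafwise scalar curvature.*
2. *There are a metric $g^F$ and a form $\omega\in\Gamma(F^*)$ with*
$$k^F-2\operatorname{div}\omega-\frac{p-1}{p}|\omega|^2>0.\tag{0.3}$$
3. *There is a metric $g^F$ with $\Lambda(g^F)>0$.*

No assumption is made on spin structures, on the codimension or on the holonomy. When $F=TM$, the theorem follows from a conformal change, as in Kazdan–Warner [KW]. For a general foliation one has to leave the conformal class.

**Example 0.2.** Let $M_p$ be the mapping torus of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^{\oplus(p-1)}$ acting on $T^{2p-2}$. Let $F$ be spanned by the expanding directions and the suspension direction. The leaves carry the hyperbolic metric $dt^2+e^{2t}|dx|^2$, where $dt$ is globally defined and $\operatorname{div}dt=p-1$.

For $\omega=-p\,dt$, the left side of (0.3) vanishes. But $F$ has no metric of positive leafwise scalar curvature, since no metric bi-Lipschitz to that of $\mathbf H^p$ has uniformly positive scalar curvature [GL]. So the constants in (0.2) and (0.3) are sharp for every $p$.

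Now multiply the leaves of $M_2$ by a round two-sphere of radius $\sqrt2$. The resulting rank four foliation has $k^F=-1$, and it satisfies (0.3) with $\omega=-dt$. No conformal metric has positive leafwise scalar curvature, as one sees at a minimum of the conformal factor.

In the borderline case we obtain an analogue of Bourguignon's theorem on scalar flat metrics. Hyperbolic leaves appear beside the Ricci flat ones.

**Theorem 0.3.** *Suppose that $F$ carries no metric of positive leafwise scalar curvature, and that $\Lambda(g^F)=0$. Then the infimum in (0.2) is attained by a measure whose support is a union of leaves, each of which is Ricci flat or has constant negative sectional curvature.*

For amenable foliations, the hypothesis can be tested on one leaf at a time. Let $\mathcal G$ be a Hausdorff Lie groupoid with Lie algebroid $F$ and connected source fibers $\mathcal G_x$. Each $\mathcal G_x$ covers the leaf through $x$. The form of amenability we use is stated in Section 2.5. It holds, for instance, for every locally free action of a connected amenable Lie group. Write $\lambda_0$ for the bottom of the spectrum.

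**Theorem 0.4.** *If $\mathcal G$ is amenable, then $F$ carries a metric of positive leafwise scalar curvature if and only if some $g^F$ satisfies*
$$\inf_{x\in M}\lambda_0\Big(-\frac{4p}{p-1}\Delta+k^F;\ \mathcal G_x\Big)>0.$$

Together with [Z, Theorem 0.1 and Corollary 0.5] and [Co, Theorem 0.2], these results give the following.

**Corollary 0.5.** *Assume one of the following:*

- *$M$ is spin and its $KO$-characteristic number $\widehat{\mathcal A}(M)$ is nonzero;*
- *$M$ is oriented, $F$ is spin and $\widehat A(M)\ne0$;*
- *$M$ is a torus.*

*Then for every $g^F$ there is a probability measure $m$ with*
$$\int_Mk^F\,dm\le-\frac p{p-1}I(m).$$
*If moreover $\mathcal G$ is amenable and $k^F\ge-p(p-1)$, then*
$$\inf_{x\in M}\lambda_0(-\Delta;\mathcal G_x)\le\frac{(p-1)^2}{4},\tag{0.4}$$
*and equality implies that some leaf has constant curvature $-1$.*

Inequality (0.4) is a foliated scalar curvature version of Cheng's eigenvalue bound. For universal covers of closed manifolds, such bounds have been obtained by index theory; see Davaux [D] and J. Wang–B. Zhu [WZ1]. The use of measures to study the curvature of leaves goes back to Connes, Garnett [Ga] and Candel [Ca].

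**Remark 0.6.** We have not been able to remove amenability from Theorem 0.4, even for $F=TM$ and the universal cover. Also, our theorems produce metrics on $F$. They do not address the question about metrics on $TM$ recalled in [Z, Remark 0.3].

The proof of Theorem 0.1 has two steps. The first enlarges $g^F$ by the square of a one-form which solves a prescribed mean curvature equation. For exact forms this is the graph deformation of Schoen–Yau [SY]. Its weighted version appears in [O1], [O2], and Z. Wang–J. Zhu [WZ2] combine it with a conformal change. We need a version for forms which are not closed, with the sharp constant. It works when $d\omega$ is small compared with the left side of (0.3).

The second step shows that this smallness can always be arranged (Proposition 2.2). It combines a duality argument in the spirit of Sullivan [S] with a local form of an estimate of Bogachev–Röckner [BR]. The two steps occupy Sections 1 and 2 respectively.

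## 1. Stretching the leaves along a one-form

Sections 1.1 and 1.2 contain the local computations, on an arbitrary Riemannian $p$-manifold with metric $g$. In Section 1.3 we solve the required equation along the leaves. In Section 1.4 we construct the metric when $\omega$ is almost closed.

For a one-form $\omega$, a vector field $X$ and a number $b$, write
$$S_b(g,\omega)=k_g-2\operatorname{div}\omega-b|\omega|^2,\qquad \operatorname{div}_\omega X=\operatorname{div}X+\omega(X).$$
Throughout the paper, $\beta=\frac{p-1}p$.

### 1.1. A formula for the scalar curvature

We regard $\nabla X$ as an endomorphism, and write $\operatorname{tr}(\nabla X)^2$ for the trace of its square. The Ricci identity gives
$$\operatorname{div}_\omega(\nabla_XX)=X(\operatorname{div}_\omega X)+\operatorname{tr}(\nabla X)^2+(\operatorname{Ric}-\nabla\omega)(X,X).\tag{1.1}$$

**Lemma 1.1.** *Suppose that $\sum_rX_r\otimes X_r=g^{-1}$, and put $t_r=\operatorname{div}_\omega X_r$. Then*
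$$S_1(g,\omega)=-\sum_r\big(2X_r(t_r)+t_r^2+\operatorname{tr}(\nabla X_r)^2\big).$$

*Proof.* Since $g^{-1}$ is divergence free, $\sum_r\nabla_{X_r}X_r=\omega^\sharp-\sum_rt_rX_r$. Applying $\operatorname{div}_\omega$ and (1.1), we get
$$\sum_r\big(X_r(t_r)+\operatorname{tr}(\nabla X_r)^2\big)+k_g-\operatorname{div}\omega=\operatorname{div}\omega+|\omega|^2-\sum_r\big(X_r(t_r)+t_r^2\big).\qquad\square$$

### 1.2. The stretched metric

Let $\alpha$ be a one-form. Put
$$w=\sqrt{1+|\alpha|^2},\quad \nu=\frac{\alpha^\sharp}w,\quad \tau=\operatorname{div}_\omega\nu,\quad \widehat g=g+\alpha\otimes\alpha,\quad\widehat\omega=\omega-d\log w.\tag{1.2}$$
Then $g^{-1}=\widehat g^{-1}+\nu\otimes\nu$ and $dv_{\widehat g}=w\,dv_g$. In particular, $\widehat{\operatorname{div}}_{\widehat\omega}=\operatorname{div}_\omega$ on vector fields. Unmarked norms refer to $g$.

**Proposition 1.2.** *Let $\kappa>0$ and let $v$ be a function. Take $\alpha=\kappa\omega+dv$, and set*
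$$\phi=-\frac v\kappa-\log w,\qquad\widetilde g=e^{\frac{2\phi}{p-1}}\,\widehat g.$$
*Then*
$$e^{\frac{2\phi}{p-1}}k_{\widetilde g}\ \ge\ S_\beta(g,\omega)+2\nu(\tau)-\kappa^2|d\omega|^2-\frac{4|\omega|}\kappa-\frac6{\kappa^2}.\tag{1.3}$$

*Proof.* Fix a point, and a $g$-orthonormal basis $e_1,\dots,e_p$ there with $\alpha^\sharp=\lambda e_1$, $\lambda\ge0$. Put $q=1/w$ and $u=\lambda/w$, so that $q^2+u^2=1$. The indices $a,b,c$ run from $2$ to $p$.

Extend $qe_1,e_2,\dots,e_p$ to a local $\widehat g$-orthonormal frame $X_1,\dots,X_p$ with $\widehat\nabla X_i=0$ at the point. Apply Lemma 1.1 to $\widehat g$ with this frame, and to $g$ with $\nu,X_1,\dots,X_p$. Subtracting, we obtain
$$S_1(\widehat g,\widehat\omega)=S_1(g,\omega)+2\nu(\tau)+\tau^2+G,\qquad G=\operatorname{tr}(\nabla\nu)^2+\sum_i\operatorname{tr}(\nabla X_i)^2.\tag{1.4}$$

We compute $G$. Write $B_{ij}=\nabla_i\alpha_j=s_{ij}+f_{ij}$, with $s$ symmetric and $f$ skew. Then $\nabla_i\nu_1=q^3B_{i1}$ and $\nabla_i\nu_a=qB_{ia}$. Hence
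$$\operatorname{tr}(\nabla\nu)^2=q^6B_{11}^2+2q^4\sum_aB_{a1}B_{1a}+q^2\sum_{a,b}(s_{ab}^2-f_{ab}^2).$$
The tensor $C=\widehat\nabla-\nabla$ is $C_{ij}^k=\widehat g^{kl}(\alpha_ls_{ij}+\alpha_if_{jl}+\alpha_jf_{il})$. Explicitly,
$$C^1_{11}=q^2\lambda B_{11},\qquad C^1_{1a}=q^2\lambda B_{a1},\qquad C^1_{ab}=q^2\lambda s_{ab},$$
$$C^a_{11}=2\lambda f_{1a},\qquad C^a_{1b}=\lambda f_{ba},\qquad C^a_{bc}=0.$$
As $\nabla X_i=-C(\cdot,X_i)$ at the point,
$$\sum_i\operatorname{tr}(\nabla X_i)^2=q^6\lambda^2B_{11}^2+q^4\lambda^2\sum_a\big(B_{a1}^2+4f_{1a}B_{a1}\big)-u^2\sum_{a,b}f_{ab}^2.$$
Put
$$x=q^2B_{11},\qquad y=q\sum_as_{aa},\qquad z_a=qB_{a1}.$$
We have $B_{1a}=B_{a1}+2f_{1a}$ and $|d\alpha|^2=4\sum_af_{1a}^2+2\sum_{a,b}f_{ab}^2$. Therefore
$$\begin{aligned}G&=x^2+\sum_a\big(z_a^2+(qz_a+2f_{1a})^2-4f_{1a}^2\big)+\sum_{a,b}\big(q^2s_{ab}^2-f_{ab}^2\big)\\&\ge x^2+\sum_az_a^2+\frac{y^2}{p-1}-|d\alpha|^2.\end{aligned}\tag{1.5}$$

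Next we complete squares. With $r=qx+u\omega_1$, one has
$$\operatorname{div}\nu=qx+y,\qquad\tau=y+r,\qquad\widehat\omega(X_1)=q\omega_1-ux,\qquad\widehat\omega(X_a)=\omega_a-uz_a.$$
Put $y'=y+\beta r$. Then
$$\tau^2+\frac{y^2}{p-1}=\frac{y'^2}\beta+\frac{r^2}p,\qquad r^2+\widehat\omega(X_1)^2=x^2+\omega_1^2,\qquad z_a^2+\frac{\widehat\omega(X_a)^2}{p-1}\ge\frac{\omega_a^2}p,$$
the last by the Cauchy–Schwarz inequality. Let $\beta_0=\frac{p-2}{p-1}$. From (1.4) and (1.5) we get
$$S_{\beta_0}(\widehat g,\widehat\omega)\ge S_\beta(g,\omega)+2\nu(\tau)-|d\alpha|^2+x^2+y'^2.\tag{1.6}$$

It remains to replace $\widehat\omega$ by an exact form. By the conformal change formula, the left side of (1.3) is $S_{\beta_0}(\widehat g,d\phi)$. Here $d\phi=\widehat\omega-\alpha/\kappa$. The $\widehat g$-dual of $\alpha$ is $q\nu$, whose $\widehat g$-divergence is $q\operatorname{div}\nu$. Thus
$$S_{\beta_0}(\widehat g,d\phi)=S_{\beta_0}(\widehat g,\widehat\omega)+\frac2\kappa\Big(q(qx+y)+\beta_0u(q\omega_1-ux)\Big)-\frac{\beta_0u^2}{\kappa^2}.$$
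The expression in large parentheses has absolute value at most $2|x|+|y'|+2|\omega|$. Now (1.3) follows from (1.6), from $d\alpha=\kappa\,d\omega$, and from
$$x^2-\frac{4|x|}\kappa\ge-\frac4{\kappa^2},\qquad y'^2-\frac{2|y'|}\kappa\ge-\frac1{\kappa^2}.\qquad\square$$

### 1.3. A mean curvature equation along the leaves

**Lemma 1.3.** *Let $\omega\in\Gamma(F^*)$ and $\kappa>0$. There is a function $v$ on $M$, continuous together with all its leafwise derivatives, such that $\alpha=\kappa\omega+dv$ satisfies*
$$\operatorname{div}_\omega\frac{\alpha^\sharp}{\sqrt{1+|\alpha|^2}}=\frac v{\kappa^2}.\tag{1.7}$$

*Proof.* Let $L$ be a leaf or a covering of a leaf. The plaques of a finite atlas give charts on $L$ in which the data are uniformly bounded with all derivatives. In particular, the Omori–Yau maximum principle holds on $L$.

We solve (1.7) with $\alpha=s\kappa\omega+dv$ for $0\le s\le1$, by continuity in the uniform Hölder space $C^{2,1/2}(L)$. For $s=0$ take $v=0$. By interior regularity, every solution in this space has bounded derivatives of all orders.

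The linearization is a uniformly elliptic scalar operator with bounded Hölder coefficients and zeroth order term $-\kappa^{-2}$. It is invertible, by the maximum principle, an exhaustion by Dirichlet problems and the Schauder estimates. This gives openness. The difference of two solutions is annihilated by an operator of the same kind, so solutions are unique.

For closedness we need estimates. Below, $C$ is independent of $L$, $s$ and $v$. The equation reads
$$a^{ij}(s\kappa\nabla_i\omega_j+\nabla_i\nabla_jv)+\omega(\nu)=\kappa^{-2}v,\qquad 0<(a^{ij})\le1.$$
The maximum principle gives $|v|\le C$.

Put $\ell=\log w$. The formulas for $\nabla\nu$ in Section 1.2 give
$$\nabla_\nu\nu=\widehat\nabla\ell+(i_{q\nu}d\alpha)^\sharp.$$
The form $d\alpha=s\kappa\,d\omega$ and its derivative are bounded. Also
$$d\nu^\flat=q\,d\alpha-d\ell\wedge\nu^\flat,\qquad d(q\nu^\flat)=q^2d\alpha-2q\,d\ell\wedge\nu^\flat.$$
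The divergence of $i_{q\nu}d\alpha$ involves only the skew part of $\nabla(q\nu)$, so it is bounded by $C(1+|d\ell|)$. Moreover $\operatorname{tr}(\nabla\nu)^2\ge-|d\nu^\flat|^2$, and
$$\nu(\tau)=\kappa^{-2}\big(\alpha(\nu)-s\kappa\,\omega(\nu)\big)\ge\kappa^{-2}w-C.$$
Thus (1.1) with $X=\nu$ yields
$$\operatorname{div}_\omega\widehat\nabla\ell\ge\kappa^{-2}w-C(1+|d\ell|^2).$$
Along an Omori–Yau sequence for $\ell$, we have $d\ell\to0$ and the left side has nonpositive upper limit. So $w\le C$.

The equation is now uniformly elliptic. The interior Hölder estimate for the gradient [GT, Chapter 13] and the Schauder estimates bound all derivatives of $v$. This proves existence on every leaf, with uniform bounds.

Finally, let $x_j\to x$ in $M$, and let $\widetilde L$ be the universal cover of the leaf through $x$. Since $\widetilde L$ has no holonomy, each compact domain in it admits, for large $j$, an immersion into the leaf through $x_j$. These immersions converge smoothly to the covering map, and can be chosen to take points tending to a fixed lift of $x$ to $x_j$. The pullbacks of $v$ subconverge to a solution on $\widetilde L$ with bounded derivatives. By uniqueness, the limit is the lift of $v$. Hence $v$ and its leafwise derivatives are continuous on $M$. $\square$

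### 1.4. The case of an almost closed form

**Proposition 1.4.** *Let $0<\delta\le1$ and $\kappa=12/\delta$. If $\omega\in\Gamma(F^*)$ satisfies*
$$S_{\beta+\delta}(g^F,\omega)-\kappa^2|d\omega|^2>\delta,\tag{1.8}$$
*then $F$ carries a metric of positive leafwise scalar curvature.*

*Proof.* Take $v$ from Lemma 1.3. Since $\alpha(\nu)\ge0$, equation (1.7) gives $\nu(\tau)\ge-|\omega|/\kappa$. By (1.3) and (1.8),
$$e^{\frac{2\phi}{p-1}}k_{\widetilde g}>\delta(1+|\omega|^2)-\frac6\kappa(1+|\omega|)>0.$$
The function $k_{\widetilde g}$ depends continuously on the leafwise $3$-jet of $v$. By convolution in flow boxes, $v$ is a limit of smooth functions on $M$, uniformly together with three leafwise derivatives. A sufficiently close approximation gives a smooth metric $\widetilde g$ on $F$ with $k_{\widetilde g}>0$. $\square$

The number $\kappa$ depends only on $\delta$. This matters, because we will have no bound on $\omega$.

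## 2. Measures on foliations and the existence theorems

After a local estimate in Section 2.1, we show in Section 2.2 that almost closed forms suffice to compute $I(m)$. Theorem 0.1 is proved in Section 2.3, Theorem 0.3 in Section 2.4, and the remaining statements in Section 2.5.

Let $D\supset D'\supset D''$ be the open balls of radii $1,\frac12,\frac14$ about $0\in\mathbf R^p$. Fix finitely many flow boxes $D\times T$, each relatively compact in a larger one, such that the sets $D''\times T$ cover $M$. In each box we disintegrate a measure as $m=\int_Tm_y\,d\pi(y)$, where the $m_y$ are probability measures on $D$.

We will repeatedly pass from an integral identity for $m$ to the same identity for almost every $m_y$. This is done by multiplying the test objects by functions of $y$, which commute with leafwise derivatives, and using a countable dense set of test objects on $D$.

### 2.1. A local estimate

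**Lemma 2.1.** *Let $g$ be a smooth metric on $\overline D$. Let $\mu$ be a probability measure on $D$ such that*
$$\Big|\int\Delta\varphi\,d\mu\Big|\le E\,\|d\varphi\|_{L^2(\mu)}\qquad\text{for all }\varphi\in C_c^\infty(D).$$
*Then $\mu=\rho\,dv_g$ on $D'$, with $\sqrt\rho\in H^1(D')$ and*
$$\int_{D'}|d\sqrt\rho|^2dv_g\le C(1+E^2).$$
*Here $C$ depends only on $p$ and on the bi-Lipschitz constant between $g$ and the Euclidean metric.*

*Proof.* Embed $(\overline D,g)$ in a closed Riemannian $p$-manifold, with heat semigroup $P_s$. Choose $\chi,\zeta\in C_c^\infty(D;[0,1])$ with $\chi=1$ on $D'$ and $\zeta=1$ near $\operatorname{supp}\chi$. For small $s>0$ put
$$\rho_s=P_s(\zeta\mu)+s,\qquad\psi_s=\chi^2\log\rho_s,\qquad\varphi=\zeta P_s\psi_s.$$
Then $\int\rho_s\le2$ and $\psi_s=O(|\log s|)$. By the off-diagonal decay of the heat kernel, $P_s\psi_s\to0$ in $C^1$ on $\operatorname{supp}d\zeta$. For small $s$, the Bochner formula gives $|dP_s\psi_s|^2\le4P_s|d\psi_s|^2$. So the hypothesis implies
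$$\int\langle d\psi_s,d\rho_s\rangle\le2E\Big(\int|d\psi_s|^2\rho_s\Big)^{1/2}+1.$$
Set
$$a^2=\int\chi^2\frac{|d\rho_s|^2}{\rho_s},\qquad b^2=\int|d\chi|^2\rho_s\log^2\rho_s.$$
We obtain $a^2-2ab\le2E(a+2b)+1$, and hence $a^2\le C(1+E^2+b^2)$.

On the other hand $|d\chi|^2\le C\chi$. The Hölder and Sobolev inequalities give
$$b^2\le C+C\int\chi\rho_s^{1+\frac1{2p}}\le C+C\|\chi^2\rho_s\|_{L^{p/(p-1)}}^{1/2}\le C(1+a)^{1/2}.$$
Thus $a^2\le C(1+E^2)$. It follows that $\sqrt{\rho_s}$ is bounded in $H^1(D')$, and we let $s\to0$. $\square$

### 2.2. Almost closed forms compute the modular term

**Proposition 2.2.** *For every probability measure $m$, every $b>0$ and every $A\ge0$,*
$$\sup_{\omega\in\Gamma(F^*)}\int_M\big(-2\operatorname{div}\omega-b|\omega|^2-A|d\omega|^2\big)\,dm=\frac{I(m)}b.\tag{2.1}$$

*Proof.* By scaling we may take $b=1$. Denote the supremum by $I_A$. The Riesz representation theorem gives $I_0=I(m)$, and clearly $I_A\le I_0$. So assume that $A>0$ and $I_A<\infty$.

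The functional $\omega\mapsto-\int\operatorname{div}\omega\,dm$ has squared norm $I_A$ with respect to $\int(|\omega|^2+A|d\omega|^2)\,dm$. Hence there are a leafwise one-form $Z$ and a leafwise two-form $B$, both in $L^2(m)$, such that
$$-\int\operatorname{div}\omega\,dm=\int\big(\langle\omega,Z\rangle+\langle d\omega,B\rangle\big)dm,\qquad\int|Z|^2dm\le I_A.\tag{2.2}$$

The identity in (2.2) holds for almost every $m_y$. Taking $\omega$ exact, we see that Lemma 2.1 applies to $m_y$ with $E_y=\|Z\|_{L^2(m_y)}$. Write $m_y=\rho_y\,dv$ on $D'$. For $\omega$ supported in $D'\times T$, it follows that
$$\Big|\int\operatorname{div}\omega\,dm\Big|\le C\int_T(1+E_y)\|\omega\|_{L^2(m_y)}\,d\pi\le C'\|\omega\|_{L^2(m)}.$$
Let $\{\theta_i\}$ be a partition of unity subordinate to the sets $D'\times T$. Using it, we conclude that $m$ has a modular form $\eta\in L^2(m)$. On almost every plaque, $\eta=d\rho_y/\rho_y$, and
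$$\int\langle\omega,\eta-Z\rangle\,dm_y=\int\langle d\omega,B\rangle\,dm_y\tag{2.3}$$
for all smooth $\omega$ compactly supported in $D'$.

We want to take $\omega=\theta_i\eta$ in (2.3). Let $K_\varepsilon$ be an even Euclidean mollifier. Near the support of $\theta_i$ in the plaque, put
$$\varphi_\varepsilon=K_\varepsilon*\log(K_\varepsilon*\rho_y+\varepsilon).$$
With Euclidean norms and Lebesgue measure, Jensen's inequality and the Cauchy–Schwarz inequality give
$$\int_{\operatorname{supp}\theta_i}|d\varphi_\varepsilon|^2\rho_y\le\int_{N_\varepsilon}\frac{|K_\varepsilon*d\rho_y|^2}{K_\varepsilon*\rho_y+\varepsilon}\le4\int_{D'}|d\sqrt{\rho_y}|^2,$$
where $N_\varepsilon$ is the $\varepsilon$-neighborhood of that support. Also, $d\varphi_\varepsilon\to\eta$ at each common Lebesgue point of $\rho_y$ and $d\rho_y$ at which $\rho_y>0$. Thus $d\varphi_\varepsilon\to\eta$ weakly in $L^2(m_y)$ on $\operatorname{supp}\theta_i$.

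Taking $\omega=\theta_i\,d\varphi_\varepsilon$ in (2.3) and passing to the limit, we get
$$\int\theta_i\langle\eta,\eta-Z\rangle\,dm_y=\int\langle d\theta_i\wedge\eta,B\rangle\,dm_y.$$
Integrate in $y$ and sum over $i$. Since $\sum_id\theta_i=0$, the right side vanishes. So $\int|\eta|^2dm=\int\langle\eta,Z\rangle\,dm$, and therefore $I(m)\le\int|Z|^2dm\le I_A$. $\square$

By (2.1), $I$ is convex and weakly lower semicontinuous. In particular, the infimum in (0.2) is attained.

### 2.3. Proof of Theorem 0.1

Condition (1) implies (2), with $\omega=0$. Condition (2) implies (3), by integrating (0.3) and using (2.1).

Assume (3). For $0<t<1$ and every $m$,
$$\int k^Fdm+\frac t\beta I(m)\ge t\Lambda(g^F)-(1-t)\max|k^F|.$$
So there is $\delta\in(0,1]$ such that
$$\int k^Fdm+\frac{I(m)}{\beta+\delta}>\delta\qquad\text{for every }m.\tag{2.4}$$
Put $\kappa=12/\delta$ and
$$\mathcal T(\omega)=S_{\beta+\delta}(g^F,\omega)-\kappa^2|d\omega|^2.$$
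This expression is pointwise concave in $\omega$. Hence
$$\mathcal C=\{f\in C(M):\ f\le\mathcal T(\omega)\text{ for some }\omega\in\Gamma(F^*)\}$$
is convex.

Suppose that $\mathcal C$ does not meet the open convex set $\{f>\delta\}$. Then a nonzero functional separates the two sets. It is bounded below on $\{f>\delta\}$, so it is a positive multiple of a probability measure $m$. This measure satisfies $\int\mathcal T(\omega)\,dm\le\delta$ for every $\omega$, contradicting (2.1) and (2.4).

Thus some $\omega$ satisfies (1.8), and Proposition 1.4 gives (1). $\square$

### 2.4. The borderline case

We prove Theorem 0.3. Write $g=g^F$, $k=k^F$, $c=\frac p{p-1}$ and
$$J_g(m)=\int k\,dm+cI(m).$$
By assumption $J_g\ge0$, and the set $\mathcal M_0$ of probability measures with $J_g=0$ is nonempty, compact and convex. The function $I$ is bounded on $\mathcal M_0$.

**Lemma 2.3.** *There is $m\in\mathcal M_0$ such that $g$ is a critical point of $g'\mapsto J_{g'}(m)$.*

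*Proof.* Let $h$ be a smooth symmetric tensor on $F$. The modular form of $m$ for $g+sh$ is $\eta-d\log(dv_{g+sh}/dv_g)$. So, when $I(m)<\infty$,
$$J_{g+sh}(m)=J_g(m)+sE_m(h)+O\big(s^2(1+I(m))\big),\tag{2.5}$$
where $E_m$ is linear in $h$ and $E_m(h)=O(1+I(m))$.

On $\mathcal M_0$, the function $m\mapsto E_m(h)$ is the uniform limit of the convex lower semicontinuous functions $J_{g+sh}/s$ as $s\downarrow0$. The same holds for $-h$. Thus this function is continuous and affine.

By Theorem 0.1, for small $s>0$ there is $m_s$ with $J_{g+sh}(m_s)\le0$. Then $I(m_s)$ is bounded, and (2.5) gives $J_g(m_s)\le Cs$ and $E_{m_s}(h)\le Cs$. A limit point $m$ of the $m_s$ lies in $\mathcal M_0$. For fixed small $t>0$, lower semicontinuity and (2.5) give $J_{g+th}(m)\le Ct^2$. Hence $E_m(h)\le0$.

So no $h$ strictly separates $0$ from $\{E_m:m\in\mathcal M_0\}$. This set is convex and compact for pointwise convergence. It therefore contains $0$. $\square$

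Fix such a measure $m$. By Section 2.2, $m=\rho\,dv\,d\pi$ in each $D'\times T$, with $\sqrt{\rho_y}\in H^1(D')$ and $|\eta|^2\rho=4|d\sqrt\rho|^2$.

Replace $\rho$ by $(\sqrt\rho+s\varphi)^2$, where $\varphi\in C_c^\infty(D'\times T)$. The functional $J_g$, extended homogeneously to finite measures, stays nonnegative. Differentiating at $s=0$ gives
$$4c\,\Delta\sqrt{\rho_y}=k\sqrt{\rho_y}\tag{2.6}$$
on almost every plaque. Hence $\rho_y$ is smooth, and is either positive or identically zero. In particular, $\operatorname{supp}m$ is a union of leaves.

The Harnack and Schauder estimates on $D''$ show that $\eta$ and all its leafwise derivatives are essentially bounded. So we may integrate by parts with respect to $m$, using a partition of unity.

Put $\sigma=\operatorname{div}\eta+|\eta|^2$. Then (2.6) reads
$$k=2c\,\sigma-c|\eta|^2.\tag{2.7}$$
The variation of $k$ in the direction $h$ is $-\langle\operatorname{Ric},h\rangle+\operatorname{div}\operatorname{div}h-\Delta\operatorname{tr}h$. That of $|\eta|^2$ is $-h(\eta,\eta)-\langle\eta,d\operatorname{tr}h\rangle$. Thus $E_m=0$ means
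$$\operatorname{Ric}=\nabla\eta+\frac{\sigma g-\eta\otimes\eta}{p-1}.\tag{2.8}$$
The trace of (2.8) is $k=(1+c)\sigma-c|\eta|^2$. Comparing with (2.7), we find
$$\sigma=0,\qquad k=-c|\eta|^2.$$
Consequently
$$\int\langle\eta,df\rangle\,dm=0\tag{2.9}$$
for every bounded, leafwise smooth $f$ with bounded $df$.

We conclude by an integrated Bochner argument, as in [W]. Since $\eta$ is closed and $\sigma=0$, formulas (1.1) and (2.8) give
$$\int|\nabla\eta|^2dm=\frac1{p-1}\int|\eta|^4dm.$$
Using $\operatorname{div}\eta=-|\eta|^2$ and (2.9) with $f=|\eta|^2$, we obtain
$$\int\Big|\nabla\eta+\frac{|\eta|^2g-\eta\otimes\eta}{p-1}\Big|^2dm=0.\tag{2.10}$$
So on almost every plaque, $|\eta|$ is constant and $\operatorname{Ric}=-\frac{|\eta|^2}{p-1}g$.

Let $R^0$ be the curvature tensor minus its constant curvature part. Where $\eta\ne0$, write $\eta=(p-1)a\,dt$ with $a>0$ and $|dt|=1$. By (2.10), the metric is locally $dt^2+e^{-2at}g_0$. Thus $|R^0|^2$ is proportional to $e^{4at}$ along the $t$-lines, and
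$$\langle\eta,d|R^0|^2\rangle=-\frac4p\,k\,|R^0|^2.$$
This also holds where $\eta=0$. By (2.9), $kR^0=0$ almost everywhere.

The closed conditions
$$dk=0,\qquad k\le0,\qquad \operatorname{Ric}=\frac kp\,g,\qquad kR^0=0$$
therefore hold on $\operatorname{supp}m$. This proves Theorem 0.3. $\square$

### 2.5. Amenable foliations and the bottom of the spectrum

Give the source fibers of $\mathcal G$ the metrics lifted from $g^F$ by the range map, and take derivatives on $\mathcal G$ along these fibers. Integrals over the range fibers $\mathcal G^y$ refer to a smooth left Haar system. By left invariance, integration over $\mathcal G^y$ commutes with leafwise differentiation.

We call $\mathcal G$ *amenable* if for every $\varepsilon>0$ there is $\xi\in C_c^\infty(\mathcal G)$ with
$$\int_{\mathcal G^y}\xi^2=1,\qquad\int_{\mathcal G^y}|d\xi|^2\le\varepsilon\qquad(y\in M).\tag{2.11}$$
This is a smooth form of the Reiter condition of [AR]. For a locally free action of a connected amenable Lie group $H$, take $\mathcal G=H\ltimes M$ and let $\xi$ be a smooth, compactly supported, almost invariant unit vector in $L^2(H)$.

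**Proposition 2.4.** *Let $\mathcal G$ be amenable, $c>0$ and $V\in C^\infty(M)$. Then for every probability measure $m$,*
$$\int_MV\,dm+cI(m)\ge\inf_{x\in M}\lambda_0(-4c\Delta+V;\mathcal G_x).$$

*Proof.* Let $a$ be less than the right side, and take $\xi$ as in (2.11).

Each $\mathcal G_x$ carries a positive function $u$ with $(-4c\Delta+V)u>au$; see [FS] for the noncompact case. Extend it to a positive smooth function on $\mathcal G$. By compactness, the inequality persists on $\operatorname{supp}\xi\cap\mathcal G_{x'}$ for $x'$ near $x$. Combine finitely many such functions by a partition of unity pulled back by the source map. We obtain a positive $u\in C^\infty(\mathcal G)$ satisfying the inequality on $\operatorname{supp}\xi$.

The form $\vartheta=2c\,d\log u$ then satisfies
$$V-2\operatorname{div}\vartheta-c^{-1}|\vartheta|^2>a\quad\text{on }\operatorname{supp}\xi.$$
Define $\omega\in\Gamma(F^*)$ by $\omega_y=\int_{\mathcal G^y}\xi^2\vartheta$. Since $\int_{\mathcal G^y}\xi\,d\xi=0$,
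$$\begin{aligned}V-2\operatorname{div}\omega-c^{-1}|\omega|^2&\ge a+\int_{\mathcal G^y}\Big(c^{-1}\xi^2|\vartheta-\omega|^2-4\xi\langle d\xi,\vartheta-\omega\rangle\Big)\\&\ge a-4c\,\varepsilon.\end{aligned}$$
Integrate with respect to $m$ and use (2.1). As $\varepsilon$ and $a$ are arbitrary, the result follows. $\square$

*Proof of Theorem 0.4.* The condition is clearly necessary. Conversely, Proposition 2.4 with $V=k^F$ and $c=\frac p{p-1}$ gives $\Lambda(g^F)>0$, and Theorem 0.1 applies. $\square$

*Proof of Corollary 0.5.* In each of the three cases, $F$ has no metric of positive leafwise scalar curvature, by [Z] and [Co]. So $\Lambda(g^F)\le0$ by Theorem 0.1. A minimizing measure gives the first assertion.

Now let $\mathcal G$ be amenable and $k^F\ge-p(p-1)$. Denote the left side of (0.4) by $\lambda$. Proposition 2.4 with $V=0$ gives $I(m)\ge4\lambda$ for every $m$. Hence
$$0\ge\Lambda(g^F)\ge-p(p-1)+\frac{4p}{p-1}\lambda,$$
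which is (0.4).

If equality holds, then $\Lambda(g^F)=0$, and $k^F=-p(p-1)$ on the support of every minimizing measure. By Theorem 0.3, the leaves in the support of one such measure have constant curvature $-1$. $\square$
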